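\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{hyp}{Hypothesis}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\del}{\partial}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathbf n}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\bf Destruction of resonant tori for quasi-periodically forced systems without time reversibility}
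\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A system of $r$ rotators with a small analytic quasi-periodic forcing is known to have an analytic response solution close to an unperturbed torus if $r=1$ or if the forcing is time-reversible. We show that for $r\ge2$ reversibility cannot be dropped. For every Diophantine frequency vector we construct an analytic forcing, and values of the perturbation parameter tending to zero, along which no sequence of response solutions is bounded in any complex strip. For suitable Bryuno vectors, with the forcing allowed to vary in a bounded set, we also exclude all solutions, quasi-periodic or not, whose oscillation is below an arbitrary prescribed $o(1)$.
\end{abstract}

\section{Introduction}

We study whether a resonant torus of an integrable system must leave behind an invariant torus of lower dimension when the system is perturbed. Take an analytic Hamiltonian $H_0(J)+\e f(\varphi,J)$ with $d+r$ degrees of freedom, and an unperturbed torus with frequency vector $(\om,0)\in\R^d\times\R^r$, where $\om$ is non-resonant. This torus is a union of $d$-dimensional invariant tori, which are said to have codimension $r$. Under non-degeneracy conditions on $f$ some of them survive \cite{T}. It has long been expected that, for convex $H_0$, at least one survives every small perturbation; see \cite{KP} and the introduction of \cite{CG2}.

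Bernstein and Katok \cite{BK} treated the periodic case $d=1$. Codimension one was studied by Cheng \cite{C} for convex $H_0$, and in \cite{PK,CFG} for a class of non-convex $H_0$. Trujillo \cite{Tr} considers any codimension for non-convex $H_0$ with invertible Hessian. Qian, Li and Yang \cite{QLY} allow perturbations which are degenerate to a finite order, and discard a small set of frequencies.

The basic model for the problem is
\begin{equation}\label{eq:H}
H(\al,\be,A,B)=\om\cdot A+\tfrac12|B|^2+\e f(\al,\be),\qquad (\al,\be)\in\T^d\times\T^r,
\end{equation}
which lies outside the class of \cite{Tr}. For $\om$ a Bryuno vector, Corsi and Gentile proved that an analytic torus with frequency $\om$ survives every analytic $f$ if $r=1$ \cite{CG1}. For arbitrary $r$ they proved the same under the reversibility condition $f(-\al,\be)=f(\al,\be)$ \cite{CG2}. That condition serves to cancel one term in the linearised equation, and they conjectured that the cancellation holds without it. We show that the cancellation fails in general, and that analytic persistence fails with it, for every $r\ge2$.

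\subsection{Statement of the results}

The equations of motion for \eqref{eq:H} reduce to
\begin{equation}\label{eq:main}
\ddot\be=-\e\,\del_\be f(\om t,\be).
\end{equation}
Here $\T=\R/2\pi\Z$, and $|\cdot|$ is the Euclidean norm. Fix $\xi>0$. Let $\cA$ be the Banach space of bounded holomorphic functions on $\{|\im\al|<\xi,\ |\im\be|<\xi\}$, periodic in all variables, with the supremum norm $\|\cdot\|$. An element is \emph{real} if it is real for real arguments.

A \emph{response solution} of \eqref{eq:main} is a solution $\be(t)=u(\om t)$, where $u=\be_0+b$ and $b:\T^d\to\R^r$ is continuous with zero average. Put $\|b\|_\s=\sup_{|\im\al|<\s}|b(\al)|$, with the value $\infty$ if $b$ has no holomorphic extension to that strip, and
\[
\mm_\s(\e,f)=\inf\{\|b\|_\s:\ \be_0+b\text{ is a response solution}\},\qquad \inf\emptyset=\infty .
\]
The solutions constructed in \cite{CG1,CG2} give $\mm_\s(\e,f)=O(\e)$ for some $\s>0$.

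\begin{hyp}\label{hyp}
There are $\gamma,\tau>0$ such that $|\om\cdot\nu|\ge\gamma|\nu|^{-\tau}$ for all $\nu\in\Z^d\setminus\{0\}$.
\end{hyp}

Such vectors satisfy the Bryuno condition $\sum_m2^{-m}\log\max_{0<|\nu|\le2^m}|\om\cdot\nu|^{-1}<\infty$. Our main result is the following.

\begin{theo}\label{thm:1}
Let $d,r\ge2$ and assume Hypothesis \ref{hyp}. There are a real $f\in\cA$ and positive numbers $\e_n\to0$ such that
\[
\lim_{n\to\infty}\mm_\s(\e_n,f)=\infty\qquad\text{for every }\s>0 .
\]
The $\e_n$ can be extracted from any given sequence of positive numbers tending to zero.
\end{theo}

Thus no choice of response solutions for $\e=\e_n$ converges to an unperturbed torus in the real-analytic topology. Together with \cite{CG1}, this shows that analytic persistence for \eqref{eq:H} holds for all $f$ if and only if $r=1$.

The estimates of \cite{CG2} involve $f$ only through its analytic norm. For statements which are uniform in this sense, we can rule out persistence without assuming any regularity of the solution.

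\begin{theo}\label{thm:2}
Let $d,r\ge2$. There is $C=C(\xi)$ with the following property. Suppose that $\om_1=1$ and that $k\in\Z^d$ satisfies $0<\Omega:=\om\cdot k<1/C$. Then there is a real trigonometric polynomial $f$ with $\|f\|\le1$ such that, for $\e=\Omega^{1/4}$, every solution of \eqref{eq:main}, lifted to $\R^r$, satisfies
\begin{equation}\label{eq:osc}
\sup_{t,t'\ge0}|\be(t)-\be(t')|\ge\frac1C\exp\Big(-\frac{C|k|}{\log(1/\Omega)}\Big).
\end{equation}
Consequently, given any function $\rho(\e)$ tending to $0$ as $\e\to0$, there are a Bryuno vector $\om$, numbers $\e_n\to0$ and real $f_n$ with $\|f_n\|\le1$ for which the left side of \eqref{eq:osc} is at least $\rho(\e_n)$ for every solution.
\end{theo}

These theorems do not exclude every quasi-periodic solution. Theorem \ref{thm:1} allows solutions which are only smooth, or whose analytic norms blow up as $\e\to0$. Theorem \ref{thm:2} allows solutions of large amplitude. We do not know whether a response solution in such a weaker sense always exists.

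\subsection{Informal presentation of the proof}

Averaging \eqref{eq:main} produces an effective potential, and \cite{CG2} finds a torus at its maximum. Without reversibility, averaging also produces a gyroscopic force. Kirillov and Levi computed this force for the rotating saddle \cite{KL}; see also \cite{CL}. We use a rotating saddle to make the maximum so flat that the gyroscopic force turns it into an elliptic point. The linearised equation there reads
\[
x^2=\mathcal M(x),\qquad \mathcal M(x)\approx-\tfrac3{256}\e^4+\tfrac14\e^2x ,
\]
on oscillations of frequency $x$, and it has two real roots. The linear term of $\mathcal M$ is the one which vanishes in \cite{CG2}. The other critical points also have an elliptic direction, so every candidate torus can be brought into resonance.

Suppose a torus is analytic in a strip of width $s$, and one of its normal frequencies is exponentially close to $\om\cdot k$, with $|k|$ large. A forcing of size $\ee^{-s|k|}$ at the harmonic $k$ then narrows the strip by a fixed amount. The difficulty is to repeat this, because $f$ must remain analytic in the original strip $\xi$. We use the dependence of $f$ on $\be$. After a resonance there is $g\in\cA$, of norm $\ee^{o(|k|)}$, whose restriction to the torus is close to $\ee^{-s|k|}\ee^{\ii k\cdot\al}$ near the edge of the new strip $s$. Powers of $g$ supply a forcing at much higher harmonics, as strong as if $f$ were analytic only in that strip. The losses therefore add up, much as they do for non-Bryuno rotation numbers \cite{Y}. Finitely many resonances bring the strip below any given $\s$, and a Baire argument yields a single $f$.

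Section \ref{sec:2} constructs the forcing, Section \ref{sec:3} sets up the induction, and Section \ref{sec:4} carries it out. Theorem \ref{thm:2} needs only one resonance and is proved in Section \ref{sec:5}.

\section{Construction of the forcing}\label{sec:2}

It is enough to treat $r=2$, since $f$ may be taken independent of the other rotators. Rescaling time, we assume $\om_1=1$. We write $\del_\om=\om\cdot\del_\al$, and $\av\cdot$ for the average over $\al$ or over time.

\subsection{The rotating saddle}

Put $Z=\be_1+\ii\be_2$ and $X+\ii Y=\ee^{-\ii\al_1}Z$. For $\al_1=t$ the potential $\frac12(pX^2+qY^2)$ gives
\begin{equation}\label{eq:saddle}
\ddot Z+p_+Z+p_-\ee^{2\ii t}\bar Z=0,\qquad p_\pm=(p\pm q)/2 .
\end{equation}
In the rotating frame this is the autonomous Hamiltonian system $\ddot X-2\dot Y-X=-pX$, $\ddot Y+2\dot X-Y=-qY$. Its eigenvalues $\pm\ii\mu_1,\pm\ii\mu_2$ are determined by
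\begin{equation}\label{eq:mu}
\mu_1^2+\mu_2^2=2+p+q,\qquad \mu_1^2\mu_2^2=(1-p)(1-q).
\end{equation}
Hence $(\mu_1^2-\mu_2^2)^2=16p_++4p_-^2$. Let $q=q(p)$ be the analytic function, vanishing at $0$, for which this quantity equals $p^4/16$. Then $p_-=p+O(p^2)$ and $p_+=-p^2/4+O(p^3)$, and
\begin{equation}\label{eq:exp}
\begin{gathered}
1-\mu_1=\tfrac1{16}p^2+O(p^3),\qquad 1-\mu_2=\tfrac3{16}p^2+O(p^3),\\
\Gamma(p):=p_++\frac{p_-^2}{4-p_+}=-\tfrac3{256}p^4+O(p^5).
\end{gathered}
\end{equation}
Suppose a bounded term $E(t)$ is added to the left side of \eqref{eq:saddle}. Averaging the equation against $1$ and $\ee^{-2\ii t}$ shows that bounded solutions satisfy
\begin{equation}\label{eq:id}
\Gamma(p)\av Z+\av E+\frac{p_-}{4-p_+}\,\overline{\av{\ee^{-2\ii t}E}}=0 .
\end{equation}

\subsection{Local models}

Let $\cC=\{0,\pi\}^2$ be the critical set of $U_0=\cos\be_1+2\cos\be_2$. With each $c\in\cC$ we associate a potential $W_c$, defined for $\be$ near $c$. At the maximum $c=0$ we take
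\[
W_0=X+\tfrac12X^2+\tfrac12Q(X)Y^2-a_0Y^4,\qquad Q(X)=\frac{q(p)}p\Big|_{p=X/(1+X)} .
\]
Since $Q(0)=-1$, the average $\av{W_0}$ is a radial function $-a|\be|^4+O(|\be|^6)$. We fix $a_0$ so large that $a>0$. Equation \eqref{eq:main} with $f=W_0$ has the solution $u^0$ given by $X=\e/(1-\e)$, $Y=0$. Its linearisation is \eqref{eq:saddle} with $p=\e$ and $q=q(\e)$.

For $c\ne0$ put $\be'=\be-c$ and $a_j=-j\cos c_j$ for $j=1,2$, and take
\[
W_c=\tfrac12(a_1\be_1'^2+a_2\be_2'^2)+\be_1'\cos\al_1+\be_2'\sin\al_1 .
\]
This linear model has the solution $u^c=c+\e\big(\frac{\cos\al_1}{1-\e a_1},\frac{\sin\al_1}{1-\e a_2}\big)$, and at least one $a_j$ is positive. In all four cases
\begin{equation}\label{eq:uc}
u^c=c+\e(\cos\al_1,\sin\al_1)+O(\e^2).
\end{equation}

Let $M$ be a large integer, depending only on $\om$.

\begin{lemma}\label{lem:f}
There is a real trigonometric polynomial $f_*$ which equals $W_c+{\rm const}+O(|\be-c|^{2M})$ near each $c\in\cC$, and such that $|\del_\be\av{f_*}|\ge{\rm const}\cdot{\rm dist}(\be,\cC)^3$ with a positive constant.
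\end{lemma}

\begin{proof}
Using a radial non-increasing cut-off with small support, replace $U_0$ near each $c$ by $U_0(c)+\av{W_c}$. No critical point is created. For $c\ne0$ this follows from non-degeneracy. For $c=0$ the radial derivative stays negative, because both functions decrease radially and $U_0(0)+\av{W_0}\ge U_0$ near $0$.

Approximate the result in $C^{2M}$ by a trigonometric polynomial with the same Taylor coefficients of order less than $2M$ at the four points. This preserves the lower bound on the gradient. Finally add a trigonometric polynomial with zero average in $\al$ and with the Taylor coefficients of $W_c-\av{W_c}$.
\end{proof}

The forcing in Theorem \ref{thm:1} will belong to the family
\[
f_h=f_*+\chi h,\qquad \chi(\be)=(\sin^2\be_1+\sin^2\be_2)^M,\qquad h\in\cA,\quad\|h\|<\delta_0 .
\]
For small $\delta_0$ and real $h$, both conclusions of Lemma \ref{lem:f} hold uniformly for $f_h$. We write $H_h=\frac12|B|^2+\e f_h$.

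\subsection{Localisation of the solutions}

Fix $\s\in(0,\xi]$ and $\Lambda>0$. Call a response solution \emph{admissible} if $\|b\|_\s\le\Lambda$. Values of $\be$ are compared modulo $2\pi\Z^2$.

\begin{lemma}\label{lem:loc}
Uniformly for real $h$, every admissible solution for $f_h$ satisfies $u=u^c+O(\e^{M/2})$ on $\T^d$ for some $c\in\cC$.
\end{lemma}

\begin{proof}
Let $\del_\om^{-2}$ act as zero on constants; it loses finitely many derivatives. We have
\[
b=-\e\,\del_\om^{-2}\del_\be f_h(\al,u),\qquad \av{\del_\be f_h(\al,u)}=0 .
\]
All derivatives of $b$ are bounded, so $b=O(\e)$ in every $C^m$ norm. Hence $\del_\be\av{f_h}(\be_0)=O(\e)$, and $v:=\be_0-c=O(\e^{1/3})$ for some $c$. We may therefore replace $f_h$ by $W_c$ in both equations, with an error $O(\e^n)$ in every $C^m$ norm, where $n=\lfloor(2M-1)/3\rfloor$.

Define $b^{0}=0$ and $b^{j+1}=-\e\del_\om^{-2}\del_\be W_c(\al,c+v+b^{j})$. Then $b=b^n+O(\e^n)$ and
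\[
G(v,\e):=\av{\del_\be W_c(\al,c+v+b^n)}=O(\e^n).
\]
Likewise $u^c=c+b^n|_{v=0}+O(\e^n)$. It is thus enough to show that $v=O(\e^{n-3})$. For $c\neq0$ this is clear, since $G=(a_1v_1,a_2v_2)$.

The potential $W_0$ is invariant under a rotation of $\be$ combined with a shift of $\al_1$, and under $(\al_1,\be_2)\mapsto(-\al_1,-\be_2)$. Hence $G=G_0(|v|^2,\e)\,v$, with $G_0$ a real-analytic scalar function, and $G_0(|v|^2,0)=-4a|v|^2+O(|v|^4)$. Differentiate $v+b^n$ at $v=0$ in a direction $v'$. The result has average $v'$, and solves \eqref{eq:saddle} with the added term $E=-\e G_0(0,\e)v'+O(\e^n)$. By \eqref{eq:id}, $\e G_0(0,\e)=\Gamma(\e)+O(\e^n)$. Therefore
\[
G_0(|v|^2,\e)=G_0(0,\e)-(4a+o(1))|v|^2\le-\e^3/100,
\]
which gives the claim.
\end{proof}

\section{Multiscale analysis}\label{sec:3}

We use complex linear coordinates $x=(z_1,w_1,z_2,w_2)$ on the phase space, with the maximum norm, and put $I_j=z_jw_j$. The pair $(z_j,w_j)$ is \emph{elliptic} if $w_j=\bar z_j$ at real points and the flow of $I_j$ is $(\ee^{\ii t}z_j,\ee^{-\ii t}w_j)$. It is \emph{hyperbolic} if both coordinates are real at real points and the flow is $(\ee^tz_j,\ee^{-t}w_j)$. The first pair is always elliptic.

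Changes of variables act on $x$ and depend on $\al=\om t$. Hamiltonians are taken modulo functions of $\al$. \emph{Scaling by $\rho$} means substituting $\rho x$ for $x$ and dividing the Hamiltonian by $\rho^2$. In Sections \ref{sec:3} and \ref{sec:4}, a constant $C$ in an exponent depends only on $\om$.

\subsection{Resonant normal forms}

For $P=\sum P_{\nu ll'}\ee^{\ii\nu\cdot\al}z^lw^{l'}$ set
\[
\|P\|_{s,n}=\sum|P_{\nu ll'}|\,\ee^{s|\nu|}n^{|l|+|l'|}.
\]
Let $N=\la_1^*I_1+\la_2^*I_2$ with real $\la_j^*$, and let $D$ be the derivative along its flow, including $\del_\om$. Monomials are eigenvectors of $D$. Those in the kernel are called \emph{resonant}, and $\Pi$ is the projection onto them. We need two cases.
\begin{itemize}
\item[(A)] $N=0$, and the resonant monomials are those with $\nu=0$.
\item[(B)] $\la_1^*=\om\cdot k$, and the resonant monomials are the products of powers of $z_1\ee^{-\ii k\cdot\al}$, $w_1\ee^{\ii k\cdot\al}$ and $I_2$.
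\end{itemize}
We assume that, for some constant $C_0$ and a large $K$,
\begin{equation}\label{eq:div}
\text{non-zero eigenvalues of $D$ with $|\nu|+|l|+|l'|\le K^4$ have modulus at least $K^{-C_0}$.}
\end{equation}
Put $C_1=C_0+5$. The next lemma is a version of the classical averaging lemma \cite{N,P}.

\begin{lemma}\label{lem:nf}
Let $n\in\{2,5\}$ and $\|P\|_{s,n+2}<K^{-C_1}$. There is a symplectic map $\Phi$, holomorphic for $|\im\al|<s$ and $|x|<n+1$, which transforms $N+P$ into $N+R+\cE$, where $R=\Pi R$ and
\[
\|R\|_{s,n+1}\le\|P\|_{s,n+2},\qquad \|\cE\|_{s-1/K,n}\le\ee^{-K^2},\qquad |\Phi-{\rm id}|\le K^{C_1}\|P-\Pi P\|_{s,n+2}.
\]
These objects are holomorphic in $P$, and real for real $P$. If $P=R_0+P'$ with $R_0=\Pi R_0$, and both terms have norm less than $K^{-C_1}/4$, then
\begin{equation}\label{eq:first}
\|R-R_0-\Pi P'\|_{s,n+1}=O\big(K^{C_1}\|P'\|_{s,n+2}^2\big).
\end{equation}
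\end{lemma}

\begin{proof}
Let $T$ be the projection onto the non-resonant monomials of order at most $K^4$. We make $j_*=\lceil K^2\rceil$ steps, starting from $P_0=P$ and reducing the radius by $1/j_*$ each time. The Lie transform generated by $G_j=D^{-1}TP_j$ replaces $P_j$ by
\[
P_{j+1}=P_j-TP_j+Q_j,\qquad Q_j=\sum_{m\ge1}\frac1{m!}\,{\rm ad}_{G_j}^m\Big(P_j-\frac{TP_j}{m+1}\Big).
\]
The brackets contain no derivatives in $\al$. Cauchy estimates and \eqref{eq:div} give
\[
\|Q_j\|\le O(K^{4+C_0})\,\|TP_j\|\,\|P_j\|\le\tfrac14\|TP_j\| .
\]
Hence $\|P_{j+1}\|\le\|P_j\|$ and $\|TP_{j+1}\|\le\frac14\|TP_j\|$. Put $R=\Pi P_{j_*}$. The remainder consists of $TP_{j_*}$ and of terms of order greater than $K^4$. The latter gain a factor $\ee^{-K^3/2}$ when the strip is reduced by $1/K$ and the radius by $1$. The bound on $\Phi$ follows by summing the bounds on the $G_j$.

At a resonant $P=R_0$ all the $G_j$ vanish. The bracket of a resonant and a non-resonant monomial is non-resonant, so the first variation of $\Pi P_j$ at $R_0$ is independent of $j$. Thus $P\mapsto R$ has differential $\Pi$ at $R_0$, and \eqref{eq:first} is a Cauchy estimate.
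\end{proof}

\begin{lemma}\label{lem:rig}
Let $x(\om t)$ solve the system $N+R+\cE$ of Lemma \ref{lem:nf}. Suppose that $x(\al)$ is holomorphic, with $|x|\le1$, in a strip whose width is bounded below. In case {\rm(A)} let $\hat x=\av x$. In case {\rm(B)} let $\hat x=(\zeta\ee^{\ii k\cdot\al},\zeta'\ee^{-\ii k\cdot\al},0,0)$, where $\zeta,\zeta'$ are the corresponding Fourier coefficients of $x$. Then $x-\hat x$ and $\del_xR(\al,\hat x)$ are $O(\ee^{-K^2/2})$ on $\T^d$.
\end{lemma}

\begin{proof}
Write $X_R$ for the vector field of $R$, and put $\mathcal D=\del_\om-X_N$. The equation is $\mathcal Dx=X_R(x)+X_\cE(x)$. The function $\hat x$ is the orthogonal projection of $x$ onto $\ker\mathcal D$, and $X_R(\hat x)\in\ker\mathcal D$. Use \eqref{eq:div} for the harmonics $|\nu|\le K^3$, and analyticity for the others. This gives
\[
\|x-\hat x\|_{L^2}\le O(K^{C_0-C_1})\|x-\hat x\|_{L^2}+O(K^{C_0}\ee^{-K^2}).
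\]
The first term on the right can be absorbed. The same splitting of harmonics gives the uniform bound on $x-\hat x$. Projecting the equation onto $\ker\mathcal D$ gives the bound on $X_R(\hat x)$.
\end{proof}

\subsection{The inductive properties}

From now on $\e$ tends to zero along a given sequence, and we pass to subsequences freely. A \emph{scale} is a function $K=K(\e)$ with $\log K/\log(1/\e)\to\infty$. A quantity is \emph{moderate} if it is at most $K^{o(1)}$ in size, and \emph{negligible} if it is $O(K^{-n})$ for every $n$. Fix a unit vector $\nn\in\R^d$ orthogonal to $\om$.

\begin{defi}\label{def:state}
A \emph{state} at scale $K$ consists of a real $h_0$ with $\|h_0\|<\delta_0$, a radius $\varrho<\delta_0-\|h_0\|$ with $1/\varrho$ moderate, a set $S\subset\cC$, and, for each $c\in S$, a number $s=s_c\in[\s/2,\xi]$ and symplectic maps $x\mapsto(\be,B)=\Psi_h(\al,x)$. These maps are holomorphic for
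\[
\|h-h_0\|<\varrho,\qquad|\im\al|<s,\qquad|x|<\varrho,
\]
and real for real arguments. With $\Psi^\be_h$ the $\be$-component, put $v_h=\Psi_h^\be(\cdot,0)$ and $\phi_h=\del_{z_1}\Psi_h^\be(\cdot,0)$. We require the following.
\begin{enumerate}
\item[\rm(i)] $\Psi_h$ is moderate and $\Psi_h^\be=u^c+O(\e^2)$. It transforms $H_h$ into the sum of $\la_1(h)I_1+\la_2(h)I_2$, a moderate function vanishing to third order at $x=0$, and a negligible function. The $\la_j$ are holomorphic and $o(1)$. If the second pair is hyperbolic, $1/\la_2$ is moderate.
\item[\rm(ii)] List the frequencies $\la_j$ of the elliptic pairs of all $c\in S$. There are equally many real moderate directions in $\cA$ along which their Jacobian matrix at $h_0$ is ${\rm Id}+o(1)$.
\item[\rm(iii)] There is a linear form $\ell$ on $\C^2$, of norm one, such that $1/\ell(\phi_{h_0}(\al))$ is moderate on the part of the strip where $\nn\cdot\im\al\le-\frac12|\im\al|$.
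\item[\rm(iv)] There are moderate $\kappa\in\Z^d$ and $g\in\cA$, with $|\kappa|\to\infty$, $\kappa/|\kappa|\to\nn$ and $\|g\|\le\ee^{o(|\kappa|)}$, such that, for $y=-(s-2/|\kappa|)\,\kappa/|\kappa|$,
\[
g(\al,v_{h_0}(\al))=(1+o(1))\,\ee^{\ii\kappa\cdot(\al-\ii y)}\qquad\text{when }|\im\al-y|\le1/|\kappa| .
\]
\item[\rm(v)] If $h$ is real, $\|h-h_0\|<\varrho$, and $u$ is an admissible solution for $f_h$, then $(u,\del_\om u)-\Psi_h(\cdot,0)$ is negligible on $\T^d$ for some $c\in S$.
\end{enumerate}
\end{defi}

If $S=\emptyset$, property (v) says that there is no admissible solution.

\subsection{The first scale}

\begin{lemma}\label{lem:start}
For every real $h_0$ with $\|h_0\|<\delta_0$ there is a state with centre $h_0$ and $S=\cC$.
\end{lemma}

\begin{proof}
The linearisation of the model at $u^c$ is reduced to $R_0=\la_1^0I_1+\la_2^0I_2$ by a symplectic matrix $L(\al_1)$, a trigonometric polynomial with $L^{\pm1}=O(\e^{-C})$. For $c\ne0$ the matrix is constant and $|\la_j^0|=\sqrt{\e|a_j|}$, after relabelling so that the first pair is elliptic. For $c=0$ we diagonalise in the rotating frame and then rotate each pair by the angle $\pm\al_1$, so that $|\la_j^0|=1-\mu_j$. In all cases $\la_j^0=O(\e^{1/2})$, and the four eigenvalues are at least $\e^2/20$ from each other and from $0$.

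Substitute $(\be,B)=(u^c,\del_\om u^c)+Lx$ and scale by $\rho=\e^{M/4}$. Let $K_0=\e^{-1/(4C_1)}$, with $C_1$ taken for case (A). The Hamiltonian $H_h$ becomes $R_0+P'$, where $P'$ collects the higher-order terms of the model and the contribution of $f_h-W_c$. By Lemma \ref{lem:f} and \eqref{eq:uc},
\[
\|P'\|_{\xi-1/K_0,4}=O(\e^{M/4-C}).
\]
Lemma \ref{lem:nf}, in case (A) and with $K_0$ in place of $K$, gives an autonomous $R=R_0+O(\e^{M/4-C})$. For $M$ large it has a unique critical point in $|x|\le2$, of size $O(\e^{M/4-C})$. Translate this point to the origin, diagonalise the Hessian by a symplectic matrix ${\rm Id}+O(\e^{M/4-C})$, and undo the scaling. This defines $\Psi_h$. Property (i) holds with $s=\xi-2/K_0$, $\varrho=\e^M$ and $K=\exp(K_0^{3/2})$.

\emph{Property} (ii). The frequency $\la_j$ is a holomorphic function of $P'$ on a ball of radius $\e^C$. By \eqref{eq:first}, its differential at $0$ is the coefficient of $I_j$. At our $P'$ the differential differs from this functional by $O(\e^{M/4-C})$.

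For each elliptic pair $j$ at $c$ there is a real quadratic form $V(\al,\be-u^c)$, with coefficients $O(\e^{-C})$, whose addition to the Hamiltonian of the linearised model changes $\la_j^0$ at unit rate and the other frequency at rate zero. This is clear for $c\ne0$. For $c=0$ we vary $p$ and $q$, noting that the right sides of \eqref{eq:mu} have Jacobian $p-q\sim2\e$. These rates are the coefficients of $I_1,I_2$ in $V$. Take the direction
\[
\hat h=\frac{\chi_c(\be)}{\e\,(\chi\chi_c)(u^c(\al))}\,V\big(\al,\sin(\be-u^c(\al))\big),\qquad \chi_c=\prod_{i=1}^2(1+\cos(\be_i-c_i))^{2M},
\]
with the sine taken componentwise. It is moderate, since $|\chi(u^c)|\asymp\e^{2M}$ in the strip. In the scaled variables, $\e\chi\hat h$ contributes $V+O(\e^{M/4-C})$ to $P'$ at $c$, and $O(\e^{M})$ at the other three points. This proves (ii).

\emph{Property} (iii). Up to $O(\e^{M/4-C})$, $\phi_{h_0}$ is the $\be$-part of the first column of $L$, which has size at least $\e^C$. For $c\ne0$ this part is constant. For $c=0$, each of its two combinations $\be_1\pm\ii\be_2$ is a constant times a power of $\ee^{\ii\al_1}$. So a suitable $\ell$ exists.

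\emph{Property} (iv). Let $\kappa$ be an integer vector nearest to $K_0\nn$, and $g=\ee^{\ii\kappa\cdot(\al-\ii y)}$. Then $\|g\|=O(1)$.

\emph{Property} (v). By Lemma \ref{lem:loc} and the three-lines theorem, $u-u^c$ and its derivative are $O(\e^{M/3})$ for $|\im\al|<\s/4$. So Lemma \ref{lem:rig} applies in the scaled normal form variables. It shows that the solution is within $O(\e^{-C}\ee^{-K_0^2/2})$ of the critical point of $R$.
\end{proof}

\section{Loss of analyticity}\label{sec:4}

Set $\theta=\s/(30\xi)$ and $\eta=\s\theta/10$.

\begin{lemma}\label{lem:step}
Given a state at scale $K$, there is a state at scale $K^+=\exp(K^{3/2})$ with
\[
h_0^+=h_0+o(1),\qquad S^+=\{c\in S:s_c>\s\},\qquad s_c^+\le s_c-\eta .
\]
\end{lemma}

The proof occupies Sections \ref{sec:41}--\ref{sec:44}. We treat all $c\in S$ together and usually omit the index $c$. The elements $h_1,h_2,\psi\in\cA$ chosen below are common to all $c$, and so are the numbers
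\[
\Delta_0=\ee^{-3\xi\theta K}=\ee^{-\s K/10},\qquad\Delta=\Delta_0\,\ee^{\s\theta K/4}.
\]

\subsection{Tuning the frequencies}\label{sec:41}

Let $n=K^{1/(2\tau+3)}$ and $\delta=1/(2\tau+4)$. By Dirichlet's theorem and Hypothesis \ref{hyp}, there is $\nu$ with $|\nu|\le n$ and $\gamma n^{-\tau}\le|\om\cdot\nu|=O(1/n)$. Add a suitable multiple of $\nu$ to an integer vector nearest to $K\nn$. Since $\om\cdot\nn=0$, we obtain $k\in\Z^d$ with
\[
|k-K\nn|\le K^{1/2},\qquad|\om\cdot k-\la_1(h_0)|\le K^{-\delta}.
\]
If the second pair is elliptic, choose a real $\la_2^*$ within $K^{-\delta}$ of $\la_2(h_0)$ such that
\[
|\om\cdot\nu+j\la_2^*|\ge K^{-1}(|\nu|+|j|)^{-d-2}\qquad\text{for all }\nu\in\Z^d,\ j\in\Z\setminus\{0\}.
\]
This is possible because the excluded values have measure $O(1/K)$.

By (ii) and the inverse function theorem there is a real $h_1=h_0+o(K^{-\delta/2})$ at which, for all $c\in S$, $\la_1=\om\cdot k$ and, in the elliptic case, $\la_2=\la_2^*$. In the hyperbolic case put $\la_2^*=\la_2(h_1)$. Then $N=(\om\cdot k)I_1+\la_2^*I_2$ is in case (B), and \eqref{eq:div} holds with $C_0$ depending only on $\om$.

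Every $h$ used below is within $K^{-\delta/2}$ of $h_0$. By Cauchy estimates, replacing $(h_0,0)$ by such an $h$ and by $x=O(1/K)$ changes $\Psi$, $\del_x\Psi$ and the differentials $d\la_j$ by $O(K^{-\delta/3})$. Properties (ii)--(iv) are stable under changes of this size.

Let $A$ be a large constant, depending only on $\om$, and scale by $\rho=K^{-A}$. For $\|h-h_1\|<\rho$, property (i) gives a Hamiltonian $N+P_h$ with $\|P_h\|_{s-1/K,7}\le K^{C-A}$. Lemma \ref{lem:nf} with $n=5$ yields $\Phi_h={\rm id}+O(K^{C-A})$, $R_h$ and $\cE_h$. By \eqref{eq:first} with $R_0=0$,
\begin{equation}\label{eq:freq}
\text{the coefficient of $I_j$ in $R_h$ is }\la_j(h)-\la_j(h_1)+O(K^{C-2A}).
\end{equation}
The error term has differential $O(K^{C-A})$ on a ball of smaller comparable radius. Using (ii) again, we find a real $h_2=h_1+O(K^{-3A/2})$ at which the coefficient of $I_1$ equals $\Delta$ for every $c\in S$. Put
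\[
\tilde\Psi_h(\al,x)=\Psi_h(\al,\rho\,\Phi_h(\al,x)).
\]

\subsection{A lower bound for the resonant harmonic}

In the variables given by $\tilde\Psi_h$, replacing $H_h$ by $H_{h+\psi}$ adds the term
\[
V_h(\psi)=\e\rho^{-2}(\chi\psi)\circ\tilde\Psi_h,\qquad \|V_h(\psi)\|_{s-2/K,4}\le\ee^{o(K)}\|\psi\| .
\]
Let $\cF_c(\psi)$ be the coefficient of $w_1\ee^{\ii k\cdot\al}$ in $V_{h_2}(\psi)$.

\begin{lemma}\label{lem:low}
For each $c\in S$ there is a real $\psi_c\in\cA$ with
\[
\|\psi_c\|\le\ee^{\xi\theta K+o(K)},\qquad\sup_{\al\in\T^d,\,|\im\be|<\xi}|\psi_c|\le\ee^{o(K)},\qquad|\cF_c(\psi_c)|\ge\ee^{-s(1-\theta)K-o(K)}.
\]
\end{lemma}

\begin{proof}
Take $\kappa,g,y$ from (iv), and let $m=\lfloor(1-\theta)K/|\kappa|\rfloor$. Then $m=K^{1-o(1)}$, so all powers of $K$ are $\ee^{o(m)}$. Put
\[
\tilde v=\tilde\Psi_{h_2}^\be(\cdot,0),\qquad\tilde\phi=\del_{w_1}\tilde\Psi_{h_2}^\be(\cdot,0),\qquad G(\al)=g(\al,\tilde v(\al)).
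\]
The function $G$ satisfies the estimate in (iv).

On $\T^d$, $\tilde\phi/\rho$ is within $O(K^{-\delta/3})$ of the complex conjugate of $\phi_{h_0}$. So $|\tilde\phi|\ge\ee^{-o(m)}$ there, by (iii). Since $|\tilde\phi|\le\ee^{o(m)}$ on $\im\al=-y$, the three-lines theorem gives $\sup_{\im\al=y}|\tilde\phi|\ge\ee^{-o(m)}$. Also $|\chi(\tilde v)|\asymp\e^{2M}$ throughout the strip, by (i) and \eqref{eq:uc}.

Let $E_0=1$, $E_1=\ee^{\ii\be_1}$, $E_2=\ee^{\ii\be_2}$, and define $Y_j(\al)=\del_\be(\chi g^mE_j)(\al,\tilde v)\cdot\tilde\phi$. For $j=1,2$,
\[
Y_j-\ee^{\ii\tilde v_j}Y_0=\ii\,\ee^{\ii\tilde v_j}\chi(\tilde v)\,G^m\tilde\phi_j .
\]
Hence one of the three functions, say $Y=Y_j$, satisfies
\begin{equation}\label{eq:Y}
\sup_{\im\al=y}|Y|\ge\ee^{-o(m)} .
\end{equation}
On the other hand $Y$ is $G^{m-1}$ times a function bounded by $\ee^{o(m)}$. Thus $|Y|\le\ee^{o(m)}|\ee^{\ii m\kappa\cdot(\al-\ii y)}|$ for $|\im\al-y|\le1/|\kappa|$. Shifting the contour within this region, we bound its Fourier coefficients by
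\[
|\hat Y_\mu|\,\ee^{-\mu\cdot y}\le\exp\big(o(m)-|\mu-m\kappa|/|\kappa|\big).
\]
If $\delta'\to0$ slowly enough, the harmonics with $|\mu-m\kappa|>\delta'K$ contribute less than half of the supremum in \eqref{eq:Y}. There are $O(K^d)$ other harmonics. So for some $\mu=(1-\theta)K\nn+o(K)$,
\[
|\hat Y_\mu|\ge\ee^{\mu\cdot y-o(K)}=\ee^{-s(1-\theta)K-o(K)} .
\]
Now take $\psi=g^mE_j\,\ee^{\ii(k-\mu)\cdot\al}$. Then $\cF_c(\psi)=\e\rho^{-2}\hat Y_\mu$. Moreover $\|g^m\|\le\ee^{o(K)}$ and $|k-\mu|=\theta K+o(K)$, so $\psi$ satisfies all three bounds. Write $\psi=\psi'+\ii\psi''$ with $\psi',\psi''$ real elements of $\cA$. One of them will do.
\end{proof}

\subsection{The displaced tori}\label{sec:43}

Let $\psi=\Delta_0\sum_{c\in S}t_c\psi_c$, with $t_c\in[0,1]$ to be chosen. Then $\|\psi\|\le\ee^{-2\xi\theta K+o(K)}$. For $\|h-h_2\|<\rho/2$, the map $\tilde\Psi_h$ transforms $H_{h+\psi}$ into $N+R_h+\cE_h+V_h(\psi)$. Apply Lemma \ref{lem:nf} again, with $n=2$ and $R_0=R_h$. We get a map $\Phi'_h={\rm id}+O(\ee^{-\xi\theta K})$ and a Hamiltonian $N+R'_h+\cE'_h$, where
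\begin{equation}\label{eq:R'}
\|R_h'-R_h-\Pi V_h(\psi)\|_{s-2/K,3}\le\ee^{-4\xi\theta K+o(K)} .
\end{equation}
Let $\Delta_h$, $F_h$, $F'_h$ be the coefficients of $I_1$, $w_1\ee^{\ii k\cdot\al}$, $z_1\ee^{-\ii k\cdot\al}$ in $R'_h$. The weight in the norm gives $|F_h|,|F'_h|\le\ee^{-sK+o(K)}$.

The coefficient of $I_1$ in $V_{h_2}(\psi)$ is an average over real $\al$. By the second bound of Lemma \ref{lem:low}, it is at most $\Delta_0\ee^{o(K)}$. Hence $\Delta_{h_2}=(1+o(1))\Delta$.

By \eqref{eq:R'}, $F_{h_2}$ is an affine function of the $t_{c'}$, up to an error $\ee^{-sK-4\xi\theta K+o(K)}$. The slope of this function in $t_c$ is $\Delta_0\cF_c(\psi_c)$. Its modulus is less than a tenth of the modulus of that slope on a subset of $[0,1]^S$ of measure at most $1/5$. Since $|S|\le4$, we can choose the $t_c$ so that, for all $c\in S$,
\begin{equation}\label{eq:F}
|F_{h_2}|\ge\Delta_0\,\ee^{-s(1-\theta)K-o(K)} .
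\end{equation}

Pass to the rotating variables
\[
x=\mathcal T(\al)(\zeta,\zeta',z_2,w_2):=(\zeta\ee^{\ii k\cdot\al},\zeta'\ee^{-\ii k\cdot\al},z_2,w_2).
\]
Then $N+R'_h$ becomes an autonomous Hamiltonian $\la_2^*I_2+\hat R_h(\zeta,\zeta',I_2)$, with
\[
\hat R_h(\zeta,\zeta',0)=\Delta_h\zeta\zeta'+F_h\zeta'+F'_h\zeta+O\big(\ee^{-sK}|(\zeta,\zeta')|^2+|(\zeta,\zeta')|^3\big).
\]
On the ball $\mathcal B=\{\|h-h_2\|<\Delta K^{-A-1}\}$ we have $\Delta_h=(1+o(1))\Delta$, by a Cauchy estimate. On the polydisc $\mathcal P=\{|\zeta|,|\zeta'|\le\ee^{-\s K/5}\}$, the Hessian of the last term is $O(\ee^{-\s K/5})=o(\Delta)$. So for $h\in\mathcal B$ the gradient of $\hat R_h(\cdot,\cdot,0)$ expands distances in $\mathcal P$ by at least $\Delta/2$. By the contraction principle it has a unique zero $(\zeta_h,\zeta'_h)\in\mathcal P$. This zero is holomorphic in $h$ and satisfies
\begin{equation}\label{eq:up}
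|\zeta_h|,|\zeta_h'|\le\ee^{-(s-\s/10)K}\le\ee^{-\s K/3}.
\end{equation}
For real $h$ we have $\zeta'_h=\bar\zeta_h$ and $|\zeta_h|=(1+o(1))|F_h|/\Delta$.

Put $\varrho^+=\ee^{-3\xi K}$. If $\|h-h_2\|<\varrho^+$, then $F_h=(1+o(1))F_{h_2}$. From \eqref{eq:F} and $s\ge\s/2$ we obtain, for real $h$ in this ball,
\begin{equation}\label{eq:down}
|\zeta_h|\ge\ee^{-sK+\s\theta K/4-o(K)}\ge\ee^{-(s-2\eta)K}.
\end{equation}

\begin{lemma}\label{lem:sol}
Let $h$ be real with $\|h-h_2\|<\varrho^+$, and let $u$ be an admissible solution for $f_{h+\psi}$. Then there is $c\in S$ with $s_c>\s$ such that, in the variables given by $\tilde\Psi_h\circ\Phi_h'$, the solution is $\mathcal T(\al)(\zeta_h,\zeta_h',0,0)+O(\ee^{-K^2/3})$ on $\T^d$.
\end{lemma}

\begin{proof}
Since $\psi$ is negligible, (v) shows that $(u,\del_\om u)-\Psi_h(\cdot,0)$ is negligible on $\T^d$ for some $c\in S$. By the three-lines theorem it is negligible in the strip of width $s'=\min\{s,\s\}-\eta$. The map $\Psi_h(\al,\cdot)$ is symplectic with moderate derivatives, so it has an inverse with moderate derivatives on a ball about $\Psi_h(\al,0)$ whose radius has moderate reciprocal. Hence, in the new variables, the solution is holomorphic with $|x|\le1$ in the strip of width $s'$.

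Apply Lemma \ref{lem:rig}. The Fourier coefficients $\zeta,\zeta'$ are at most $\ee^{-s'|k|}$, so they lie in $\mathcal P$. The gradient of $\hat R_h$ at this point is $O(\ee^{-K^2/2})$. Therefore $(\zeta,\zeta')=(\zeta_h,\zeta'_h)+O(\ee^{-K^2/3})$. If $s\le\s$, then $|\zeta|\le\ee^{-(s-\eta)|k|}$, which contradicts \eqref{eq:down}.
\end{proof}

\subsection{The new state}\label{sec:44}

Let $h_0^+=h_2+\psi$. For $c\in S^+$ define $s^+$ by
\[
|\zeta_{h_2}|\,\ee^{s^+|k|}=1/K .
\]
By \eqref{eq:up} and \eqref{eq:down}, $\s/2<s^+\le s-\eta$. The Hessian of $\la_2^*I_2+\hat R_h$ at $(\zeta_h,\zeta'_h,0,0)$ does not couple the two pairs. It is diagonalised by a symplectic matrix $J_h={\rm Id}+O(\ee^{-\s K/10})$, holomorphic in $h\in\mathcal B$ and real for real $h$. Define
\[
\Psi^+_{h+\psi}(\al,x)=\tilde\Psi_h\circ\Phi_h'\Big(\al,\ \mathcal T(\al)\big[(\zeta_h,\zeta_h',0,0)+\rho^{-1}J_hx\big]\Big).
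\]
For $\|h-h_2\|<\varrho^+$, $|x|<\varrho^+$ and $|\im\al|<s^+$, the last argument has norm at most $2/K$. So $\Psi^+$ is well defined and symplectic, and its values are values of $\Psi_h$.

Quantities of size $\ee^{O(K)}$ are moderate at scale $K^+$, and those of size $O(\ee^{-K^2/4})$ are negligible. This gives (i), and Lemma \ref{lem:sol} gives (v).

\emph{Property} (ii). On $\mathcal B$, the new frequencies differ from $\Delta_h$, and from $\la_2^*$ plus the coefficient of $I_2$ in $R'_h$, by $O(\ee^{-\s K/3})$. Since $\Delta\ge\ee^{-\s K/10}$, the differentials of these corrections at $h_2$ are exponentially small. By \eqref{eq:freq}, \eqref{eq:R'} and Cauchy estimates, the differentials of the new frequencies are $d\la_j(h_2)+O(K^{C-A})$. So (ii) holds with the same directions.

\emph{Property} (iii). In the cone of (iii) we have $k\cdot\im\al\le0$, so $|\ee^{-\ii k\cdot\al}|\le1\le|\ee^{\ii k\cdot\al}|$. The first column of $\mathcal T(\al)J_h$ is therefore $\ee^{\ii k\cdot\al}[(1,0,0,0)+O(\ee^{-\s K/10})]$. It follows that
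\[
\phi^+_{h_0^+}=\ee^{\ii k\cdot\al}\big(\phi_{h_0}+O(K^{-\delta/4})\big),
\]
and (iii) holds with the same $\ell$.

\emph{Property} (iv). Take $\kappa^+=k$ and the corresponding $y^+$. Let $|\im\al-y^+|\le1/|k|$. Then $z:=\zeta_{h_2}\ee^{\ii k\cdot\al}$ satisfies $|z|\asymp1/K$, while $\zeta'_{h_2}\ee^{-\ii k\cdot\al}$ is exponentially small. Since $\Phi_{h_2}\circ\Phi_{h_2}'={\rm id}+O(K^{C-A})$, Taylor's formula gives, for $A$ large,
\begin{equation}\label{eq:v+}
v^+_{h_0^+}=v_{h_2}+\rho z\,\big(\phi_{h_2}+O(1/K)\big).
\end{equation}
Write $\ell(\be)=\ell_1\be_1+\ell_2\be_2$ and set
\[
\tilde g(\al,\be)=\frac1{\ii\,\ell(\phi_{h_2}(\al))}\sum_{j=1}^2\ell_j\Big(\ee^{\ii(\be_j-v_{h_2,j}(\al))}-1\Big).
\]
The region $|\im\al-y^+|<\eta$ lies in the old strip and in the cone of (iii). So $\tilde g$ is holomorphic and at most $K^{o(1)}$ there, for $|\im\be|<\xi$. By \eqref{eq:v+},
\[
\tilde g(\al,v^+_{h_0^+}(\al))=(1+o(1))\rho z\qquad\text{for }|\im\al-y^+|\le1/|k| .
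\]
Truncate the Fourier series of $\tilde g$ in $\al$ at order $K^{1/2}$. The error in this region is $O(\ee^{-\eta K^{1/2}/3})$, and the truncation belongs to $\cA$ with norm $\ee^{O(K^{1/2})}$. Divide it by the constant $\rho\,\zeta_{h_2}\ee^{-k\cdot y^+}$, whose modulus is comparable to $\rho/K$. The result is the required $g^+$. This completes the proof of Lemma \ref{lem:step}.\qed

\subsection{Proof of Theorem \ref{thm:1}}

Start from the state of Lemma \ref{lem:start} and apply Lemma \ref{lem:step} at most $\lceil\xi/\eta\rceil+1$ times. We reach a state with $S=\emptyset$. Thus, for any real $h$ with $\|h\|<\delta_0$, there are arbitrarily small $\e$ in the given sequence, and real $h'$ arbitrarily close to $h$, such that $f_{h'}$ has no admissible solution.

For fixed $\e$, Montel's theorem shows that the set of $h$ having an admissible solution is closed, and that the infimum $\mm_\s$ is attained when finite. Hence, for every integer $n\ge1/\xi$, the set of real $h$ such that
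\[
\mm_{1/n}(\e,f_h)>n\quad\text{for some $\e<1/n$ in the given sequence}
\]
is open and dense in the real ball $\|h\|<\delta_0$. By Baire's theorem some $h$ lies in all these sets. Since $\mm_\s$ is non-decreasing in $\s$, the function $f=f_h$ has the required property.\qed

\section{Destruction in the uniform norm}\label{sec:5}

We now prove Theorem \ref{thm:2}. In this section constants depend only on $\xi$. Let $N=\lfloor\delta_1\log(1/\Omega)\rfloor$, where $\delta_1>0$ is a small constant.

\subsection{The forcing}

By \eqref{eq:exp} there is $p\sim4\Omega^{1/2}$ with $1-\mu_1=\Omega$, where $q=q(p)$. For $c\in\cC$ write $\be'=\be-c$, $Z=\be'_1+\ii\be_2'$ and $\varsigma_j=-\cos c_j$. Put $\delta=\Omega\,\ee^{-\xi|k|}$. We replace the models of Section \ref{sec:2} by
\[
W_c=\delta\,{\rm Re}(\bar Z\ee^{\ii k\cdot\al})+
\begin{cases}\frac12(pX^2+qY^2),&c=0,\\[1mm]
\frac12\Omega^2(\varsigma_1\be_1'^2+\varsigma_2\be_2'^2),&c\ne0.\end{cases}
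\]
Each homogeneous model has a bounded solution $Z_c(t)$ with
\begin{equation}\label{eq:res}
\av{{\rm Re}(\bar Z_c\,\ee^{\ii\Omega t})}\ge1/2 .
\end{equation}
For $c\ne0$ take $Z_c=\cos\Omega t$ if $c_1=\pi$, and $Z_c=\ii\sin\Omega t$ otherwise. For $c=0$, \eqref{eq:mu} shows that we can take
\[
Z_0=\ee^{\ii\Omega t}+\frac{p_-}{(2-\Omega)^2-p_+}\,\ee^{\ii(2-\Omega)t}.
\]

Let $A_N$ be the Taylor polynomial of $\arcsin$ of degree $2N+1$, and let
\[
\Theta(x)=\sum_{j=N+1}^{2N+1}\binom{2N+1}j\cos^{2j}\frac x2\,\sin^{2(2N+1-j)}\frac x2 .
\]
Then $1-\Theta$ vanishes to order $2N+2$ at $0$, and $\Theta$ vanishes to that order at $\pi$. Define
\[
F_1=\sum_{c\in\cC}\Theta(\be_1')\Theta(\be_2')\,W_c\big(\al,c_1+A_N(\sin\be_1'),c_2+A_N(\sin\be_2')\big).
\]
This trigonometric polynomial is bounded by $C^N\Omega^{1/2}$ for $|\im\al|<\xi$ and $|\im\be|<\xi+10$. The difference $F_1-W_c$ vanishes to order $2N+2$ at $c$. By the Schwarz lemma,
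\begin{equation}\label{eq:rem}
|\del_\be(F_1-W_c)|\le C_2^N\Omega^{1/2}|\be'|^{2N+1}\qquad\text{for real $\al$ and }|\be'|\le4 .
\end{equation}
Let $U$ be the trigonometric polynomial with zero average and $\del_{\be_j}U=-\sin^{2N+1}\be_j$, which equals $\varsigma_j\sin^{2N+1}\be_j'$. Set
\[
\e f=F_1+\Lambda_1U,\qquad\Lambda_1=(400\,C_2)^N\Omega^{1/2}.
\]
If $\delta_1$ is small, then $\|\e f\|\le\Omega^{1/4}=\e$.

\subsection{Proof of Theorem \ref{thm:2}}

Suppose that the left side of \eqref{eq:osc} is at most $\rho$, where $0<\rho\le1/10$. Then $\be$ and $\ddot\be$ are bounded for $t\ge0$, and hence so is $\dot\be$. We take time averages along a sequence of intervals $[0,T_n]$, $T_n\to\infty$, for which all those used below converge.

After a translation in $2\pi\Z^2$, choose $c\in\cC$ with $L:=\max_j|\be_j'(0)|\le\pi/2$, and let $j$ attain the maximum. The solution obeys the homogeneous model at $c$, with the additional term
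\[
E=\delta\ee^{\ii\Omega t}+\Lambda_1\del_\be U+\del_\be(F_1-W_c)
\]
on the left side; here we identify $\R^2$ with $\C$.

We claim that $L<10\rho$. Otherwise $\be'_j$ has constant sign, $|\sin\be'_j|\ge L/2$ and $|\be'|\le2L$ for all $t\ge0$. For $c=0$ consider the $j$-th component of \eqref{eq:id}. For $c\neq0$ consider the averaged equation $\varsigma_j\Omega^2\av{\be'_j}+\av{E_j}=0$. The term $\delta\ee^{\ii\Omega t}$ contributes to neither. Since $\Gamma(p)<0$, the linear term has in both cases the same sign as $\Lambda_1\av{\del_{\be_j}U}$, whose modulus is at least $\Lambda_1(L/2)^{2N+1}$. By \eqref{eq:rem}, the remaining terms are at most
\[
C\big(C_2^N\Omega^{1/2}+\Omega^{1/2}\Lambda_1\big)(2L)^{2N+1}.
\]
This is smaller than $\Lambda_1(L/2)^{2N+1}$ when $\delta_1$ and $\Omega$ are small, a contradiction.

Hence $|\be'|\le20\rho$ for all $t\ge0$. Take the scalar product of the equation with $Z_c$ and average. The homogeneous operator is symmetric, so its contribution vanishes. From \eqref{eq:res} and \eqref{eq:rem} we obtain
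\[
\tfrac12\Omega\,\ee^{-\xi|k|}\le C^N\Omega^{1/2}\rho^{2N+1}.
\]
Since $N$ is comparable to $\log(1/\Omega)$, this is \eqref{eq:osc}.

For the last assertion let $\om_2\in(0,1)$ have convergents $P_j/Q_j$. Take all its partial quotients equal to $1$, except at indices $j_n+1$, where we take $\lceil\exp(2^{-n}Q_{j_n})\rceil$. Then $\sum_jQ_j^{-1}\log Q_{j+1}<\infty$, so $(1,\om_2)$ is a Bryuno vector. If $d>2$, almost every choice of the other components preserves this property.

For $k_n=\pm(-P_{j_n},Q_{j_n},0,\dots,0)$, with the appropriate sign, we have $0<\Omega_n\le\exp(-2^{-n}Q_{j_n})$. The right side of \eqref{eq:osc} is therefore at least $C^{-1}\exp(-2^{n+1}C)$. Choose each $j_n$ so large that $\rho(\e)$ is below this number for all $\e\le\exp(-2^{-n-2}Q_{j_n})$, and so that $\e_n=\Omega_n^{1/4}\to0$.\qed

\end{document}
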